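\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfj}{\mathfrak{j}}
\newcommand{\Art}{\mathbf{Art}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\edim}{edim}
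\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\title[Graphs and non-algebraic hulls]{Deformations of Toric Varieties: Graphs, Integral Equations, and Non-algebraic Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Robins described the locally trivial deformations of a $\QQ$-factorial toric variety combinatorially, in characteristic zero and under vanishing hypotheses. We give a description that has integer coefficients and involves only the graph of the fan. It applies to every toric variety outside finitely many positive characteristics, and to smooth ones in all characteristics. For complete varieties it yields a single system of power series defining the hull in all these characteristics. We then show that no finite polynomial description exists in general. Over every field and in every dimension at least three, there is a smooth complete toric variety whose hull is not algebraic. The bound on the dimension is sharp.
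\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
A toric variety is determined by its fan, and one would like to read off its deformation theory from the same data. For smooth complete toric varieties this was done to first order by N.~Ilten \cite{Ilt}, and to second order by Ilten and C.~Turo \cite{IT}, who found that obstructions occur.

Ilten and S.~Robins treated all orders. Their main theorem \cite[Theorem 1.2.1]{IR} concerns a $\QQ$-factorial toric variety $X=X_\Sigma$ over an algebraically closed field of characteristic zero, with no torus factors and with $H^1(X,\CO_X)=H^2(X,\CO_X)=0$. It identifies the functor $\Def'_X$ of locally trivial deformations with a functor $\Def_\Sigma$, whose unknowns are attached to the maximal cones and whose equations come from the Baker--Campbell--Hausdorff series.

This leaves two questions. The first is whether the hypotheses, and in particular the restriction on the characteristic, can be removed. The second is whether the description can be made finite. The hull of $\Def_\Sigma$ is obtained as the limit of an infinite process. In the examples of \cite[\S6.4]{IR} the limit is given by polynomials for reasons of degree, but these reasons are not available in general. We answer both questions.

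\subsection{Main results}
Let $\KK$ be any field and $\Lambda$ a complete Noetherian local ring with residue field $\KK$, possibly of mixed characteristic. We consider deformations over Artinian $\Lambda$-algebras.

The \emph{graph} $\Gamma$ of a fan $\Sigma$ has the primitive ray generators as vertices, and two of them are adjacent if they lie in a common cone. From this graph of lattice vectors we build a functor $\Def_\Gamma$, given by equations with integer coefficients (Definition \ref{def:functor}). We need a condition on the characteristic, which we call \emph{tameness} (Definition \ref{def:tame}). Every fan is tame in characteristic zero and in all but finitely many positive characteristics. A smooth fan is always tame.

\begin{thm}[See Theorems \ref{thm:iso} and \ref{thm:hull}]\label{thm:A}
Let $X=X_\Sigma$ be any toric variety whose fan is tame. Then $\Def'_X\cong\Def_\Gamma$.

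If $\Sigma$ is complete and $m$ is the product of the primes at which it is not tame, then there is an ideal $\mfj\subseteq\ZZ[1/m][[t_1,\ldots,t_h]]$ such that $\Lambda[[t_1,\ldots,t_h]]/\langle\mfj\rangle$ is a hull of $\Def'_X$ for every $\Lambda$ in which $m$ is invertible.
\end{thm}

\noindent In characteristic zero there is thus no hypothesis on $X$ at all. Tameness cannot be dropped, see Remark \ref{rem:wild}.

Call a complete local $\KK$-algebra \emph{algebraic} if it is the completed local ring of a finite type $\KK$-scheme at a $\KK$-point. A versal base given by finitely many polynomial equations, in whatever unknowns, would make the hull algebraic. For projective toric varieties the hull of $\Def_X$ is algebraic, since ample line bundles extend to all deformations and Artin's algebraization theorem \cite{Art} applies. Our principal result is that this fails for complete toric varieties.

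\begin{thm}[See Theorem \ref{thm:nonalg}]\label{thm:B}
Let $\KK$ be any field and let $n\geq3$. There is a smooth complete toric variety $X$ of dimension $n$ over $\KK$ such that the hull of $\Def_X$ is not algebraic.
\end{thm}

\noindent The fan is explicit and independent of $\KK$. Hence the power series in Theorem \ref{thm:A}, and those in \cite{IR}, cannot be replaced by polynomials by any change of coordinates. Smooth complete toric varieties of dimension at most two are unobstructed, so the range of $n$ is optimal.

The reduction to the graph also gives a criterion for unobstructedness that does not refer to the lattice. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{thm}[See Theorem \ref{thm:chordal} and Corollary \ref{cor:rank3}]
In characteristic zero, $\Def'_X$ is smooth whenever $\Gamma$ is chordal. Every obstructed smooth complete toric variety of Picard rank three is an iterated projective bundle in which at least two of the three stages have fiber $\PP^1$.
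\end{thm}

\subsection{Our approach}
After trivializing a deformation over the torus, each affine chart determines a coset in a group of substitutions. The main point in Theorem \ref{thm:A} is a Helly property: the cosets attached to the rays of a cone have a common element as soon as they meet in pairs.

For Theorem \ref{thm:B} we start with a threefold containing a cycle of three toric surfaces, which meets a plane in a triangle. On the infinite cyclic cover, half of the resulting chain of surfaces deforms. Its trace on the plane winds around the triangle infinitely often, so it is a transcendental curve.

We then modify the threefold at $k$ points of this curve. The modification is chosen so that a tangent cone of the hull remembers the points up to projective equivalence. The points move in about $k$ parameters, but their coordinates have transcendence degree $2k$. This cannot happen in an algebraic ring.

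\subsection{Other related literature}
Comparing charts with the open torus is the starting point of \cite{IR} as well. One-parameter deformations of complete toric varieties were constructed by Ilten and R.~Vollmert \cite{IV}. For versal deformations in the affine case, see the work of K.~Altmann \cite{Alt} and M.~Filip \cite{Fil}.

Detecting a non-algebraic germ through the moduli of its tangent cones is an idea of H.~Whitney \cite{Whi}. Plane configurations were used to prescribe singularities of deformation spaces by R.~Vakil \cite{Vak}. Our auxiliary threefold was suggested by the Hopf transforms of A.~Abasheva and R.~D\'eev \cite{AD}, although we use none of their results.

\subsection{Organization}
Section \ref{sec:toric} fixes notation and describes the tangent sheaf. Section \ref{sec:def} contains the functor $\Def_\Gamma$, its hull, and the criterion for unobstructedness. Theorem \ref{thm:B} is proved in \S\ref{sec:ex}, using a lemma on tangent cones from Appendix \ref{ap:cone}.

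\section{Toric varieties}\label{sec:toric}
\subsection{Preliminaries}
We refer to \cite{CLS} for toric varieties and to \cite{Ser} for deformation theory. The results that we quote from \cite{CLS} hold over any field, with the same proofs. Let $M$ and $N$ be dual lattices and $\Sigma$ a fan in $N_\RR$. We identify a ray $\rho$ with its primitive generator, and write $D_\rho$ for its divisor and $U_\sigma$ for the chart of a cone $\sigma$.

Let $\Art$ be the category of Artinian local $\Lambda$-algebras with residue field $\KK$. A \emph{small extension} is a surjection in $\Art$ with kernel isomorphic to $\KK$. The fan defines a scheme over $\ZZ$, whose base change to $A\in\Art$ is the \emph{trivial} deformation of $X=X_\Sigma$. A deformation is \emph{locally trivial} if it is Zariski locally isomorphic to this one.

\begin{defn}\label{def:tame}
A set $J$ of rays is \emph{tame} if, for every $u\in M$, any two or three distinct rays $\rho\in J$ with $\rho(u)=-1$ are linearly independent in $N\otimes\KK$. The fan is \emph{tame} if the set of rays of each cone is tame.
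\end{defn}

\begin{lemma}\label{lem:tame}
In characteristic zero, and in all but finitely many positive characteristics, every clique of $\Gamma$ is tame.
\end{lemma}
\begin{proof}
Over $\QQ$, two distinct points of an affine hyperplane missing the origin are independent, and three dependent points are collinear. In the latter case the middle ray would be a non-extremal ray of a cone of $\Sigma$ containing the other two, which is impossible. There are finitely many pairs and triples of rays, so their independence persists modulo almost all primes.
\end{proof}

\subsection{Cohomology of the tangent sheaf}
The derivations of $\KK[M]$ form the space $\mfg=\KK[M]\otimes N$, where $\chi^u\otimes n$ sends $\chi^v$ to $n(v)\chi^{u+v}$. Let $\mfg_\rho$ consist of those preserving $\KK[\rho^\vee\cap M]$. Its part of degree $u$ is
\begin{equation}\label{eq:grho}
N\otimes\KK\ \text{ if }\rho(u)\geq0,\qquad \KK\rho\ \text{ if }\rho(u)=-1,\qquad 0\ \text{ otherwise.}
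\end{equation}
Call $(u,n)\in M\times N$ \emph{admissible} for a set of rays $J$ if each $\rho\in J$ satisfies either $\rho(u)\geq0$, or $\rho(u)=-1$ and $n=\rho$. If $J$ is tame, then $\mfg_J=\bigcap_{\rho\in J}\mfg_\rho$ is spanned by the $\chi^u\otimes n$ with $(u,n)$ admissible. If $J$ is the set of rays of $\sigma$, then $\mfg_J=\T_X(U_\sigma)$.

Put $\cN_\rho=\CO_X(D_\rho)/\CO_X$. Let $\Gamma_{\rho,u}$ be the subgraph of $\Gamma$ induced on the rays $\tau\neq\rho$ with $\tau(u)<0$.

\begin{prop}[cf.~\cite{Ilt,IT}]\label{prop:cohom}
Let $\Sigma$ be tame and complete. For $i\geq1$ and $u\in M$,
\[
H^i(X,\T_X)\cong\bigoplus_\rho H^i(\cN_\rho),\qquad H^1(X,\T_X)_u\cong\bigoplus_{\rho(u)=-1}\widetilde H^0(\Gamma_{\rho,u},\KK).
\]
If $X$ is smooth and $\Delta$ is a reduced invariant divisor, the first formula holds for $\T_X(-\log\Delta)$ after omitting the components of $\Delta$ from the sum.
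\end{prop}
\begin{proof}
The description of $\mfg_J$ gives exact sequences
\[
0\to N\otimes\CO_X(U_\sigma)\to\T_X(U_\sigma)\to\bigoplus_\rho\cN_\rho(U_\sigma)\to0
\]
compatible with restriction. Since $\CO_X$ has no higher cohomology, the first formula and its logarithmic version follow.

The sheaf $\cN_\rho$ lives in the degrees with $\rho(u)=-1$, and $H^1(\cN_\rho)=H^1(\CO_X(D_\rho))$. By \cite[Theorem 9.1.3]{CLS}, its part of degree $u$ is $\widetilde H^0$ of the union, over all cones, of the convex hulls of their rays $\tau\ne\rho$ with $\tau(u)<0$. This union has the same connected components as $\Gamma_{\rho,u}$.
\end{proof}

\section{Deformations of toric varieties}\label{sec:def}
\subsection{The graph deformation functor}
For $A\in\Art$, let $G(A)$ be the group of $A$-algebra automorphisms of $A[M]$ that are the identity modulo $\mfm_A$. Let $G_\rho(A)$ be the stabilizer of $A[\rho^\vee\cap M]$, and put $G_J=\bigcap_{\rho\in J}G_\rho$. For a small extension $A\to\bar A$, the kernel of $G_J(A)\to G_J(\bar A)$ is $\mfg_J$.

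When $J$ is the set of rays of $\sigma$ we write $G_\sigma$. Since $A[\sigma^\vee\cap M]$ is the intersection of the rings $A[\rho^\vee\cap M]$, this is the automorphism group of the trivial deformation of $U_\sigma$.

For each ray $\rho$, fix a basis $m_1,\ldots,m_n$ of $M$ with $\rho(m_1)=1$ and $\rho(m_i)=0$ for $i>1$. Let $\lambda_\rho(g)$ be the list of coefficients of the monomials $\chi^v$ with $\rho(v)<0$ in $g(\chi^{m_1}),\ldots,g(\chi^{m_n})$. Then $g\in G_\rho(A)$ if and only if $\lambda_\rho(g)=0$. By a \emph{cell} we mean a vertex or an edge of $\Gamma$.

\begin{defn}\label{def:functor}
For a tuple $g=(g_c)$ of elements of $G(A)$ indexed by the cells, put
\[
\mfo(g)=\big(\lambda_\rho(g_\rho^{-1}g_e)\big)_{\rho\in e},
\]
where $e$ runs over the edges. We define
\[
\Def_\Gamma(A)=\{g:\mfo(g)=0\}/\sim,
\]
where $(g_c)\sim(fg_ch_c)$ for $f\in G(A)$ and $h_c\in G_c(A)$.
\end{defn}

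Equivalently, $\Def_\Gamma(A)$ is the set of $G(A)$-orbits of families of cosets $\gamma_\rho\in G(A)/G_\rho(A)$ such that $\gamma_\rho\cap\gamma_\tau\neq\emptyset$ for each edge $\{\rho,\tau\}$.

\begin{lemma}\label{lem:lift}
If $J$ is tame, then $G_J(A')\to G_J(A)$ is surjective for each surjection $A'\to A$. If $\Sigma$ is tame, then each locally trivial deformation of a chart $U_\sigma$ is trivial.
\end{lemma}
\begin{proof}
For $a\in\mfm_A$ and $(u,n)$ admissible for $J$, the substitution
\begin{equation}\label{eq:elem}
\chi^v\mapsto\chi^v(1+a\chi^u)^{n(v)}
\end{equation}
belongs to $G_J(A)$. If $a$ lies in the kernel of a small extension, it corresponds to the derivation $a\chi^u\otimes n$. By induction on the length of $A$, these substitutions generate $G_J(A)$. They lift to $A'$, which proves the first claim.

Let $V\subseteq U_\sigma$ be any affine open set, with trivial deformation $V_A$. Formula \eqref{eq:elem} with $a\in\mfm_A\CO(V_A)$ defines a morphism $V_A\to(U_\sigma)_A$ lifting the inclusion, hence an automorphism of $V_A$. The admissible derivations generate the $\CO(V)$-module $\T_X(V)$. So the same induction shows that every automorphism of the deformation $V_A$ lifts to $A'$.

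Now take a locally trivial deformation of $U_\sigma$ over $A'$, where $A'\to A$ is small. By what we have shown, any trivialization over $A$ lifts locally. The lifts form a torsor under $\T_X$, which has a section on the affine set $U_\sigma$. The second claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $J$ be tame. If cosets $\gamma_\rho\in G(A)/G_\rho(A)$, $\rho\in J$, meet pairwise, then they have a common element.
\end{lemma}
\begin{proof}
We induct on the length of $A$, using a small extension $A\to\bar A$. After a left translation we may assume that all the cosets contain the identity over $\bar A$. Any element of $\gamma_\rho\cap\gamma_\tau$ then reduces to an element of $G_{\{\rho,\tau\}}(\bar A)$. By Lemma \ref{lem:lift} we can correct it so that it lies in the kernel $\mfg$. Thus the sets $\gamma_\rho\cap\mfg$ are translates of the $\mfg_\rho$, and they meet pairwise.

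We look for a common point in each degree separately, taking $0$ in all but finitely many degrees. By \eqref{eq:grho} we have points, lines, and copies of the whole space. If a point occurs, it lies in all the other sets. Otherwise we have lines that meet pairwise, and by tameness no two are parallel and no three are coplanar. Such lines are concurrent.
\end{proof}

\begin{thm}\label{thm:iso}
If $\Sigma$ is tame, then $\Def'_X\cong\Def_\Gamma$.
\end{thm}
\begin{proof}
Fix a trivialization of a locally trivial deformation over the torus. By Lemma \ref{lem:lift}, its ring of functions on $U_\sigma$ is $g_\sigma(A[\sigma^\vee\cap M])\subseteq A[M]$ for a unique coset $\gamma_\sigma=g_\sigma G_\sigma(A)$. Restricting trivializations shows that $\gamma_\sigma\subseteq\gamma_\tau$ for each face $\tau$ of $\sigma$. Conversely, any family of cosets with these inclusions glues to a locally trivial deformation.

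In such a family, $\gamma_\sigma$ is the intersection of the $\gamma_\rho$ over the rays of $\sigma$. By Lemma \ref{lem:helly}, a family $(\gamma_\rho)$ extends to all cones exactly when $\gamma_\rho\cap\gamma_\tau\neq\emptyset$ for all edges. Changing the trivialization over the torus amounts to the left action of $G(A)$. All of this is functorial in $A$.
\end{proof}

\begin{rem}\label{rem:wild}
Let $\KK$ have characteristic three, and let $X$ be affine with rays $\rho_0=(1,0,1)$, $\rho_1=(0,1,1)$, $\rho_2=(-1,-1,1)$. In degree $(0,0,-1)$, the lines $\KK\rho_0$, $\KK\rho_1$ and $\rho_0+\KK\rho_2$ meet pairwise but are not concurrent. So $\Def_\Gamma$ has a non-zero tangent vector, while the tangent space $H^1(X,\T_X)$ of $\Def'_X$ vanishes.
\end{rem}

\subsection{The deformation equation over the integers}
We solve the equation $\mfo=0$ by Kuranishi's method. The point is that the necessary splittings exist integrally.

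\begin{thm}\label{thm:hull}
Let $\Sigma$ be complete, and let $m$ be the product of the primes at which it is not tame. Let $u_1,\ldots,u_h$ list each $u\in M$ with multiplicity $\sum_{\rho(u)=-1}\dim\widetilde H^0(\Gamma_{\rho,u},\QQ)$.

There is an ideal $\mfj\subseteq\langle t_1,\ldots,t_h\rangle^2$ in $\ZZ[1/m][[t_1,\ldots,t_h]]$ such that $\Lambda[[t_1,\ldots,t_h]]/\langle\mfj\rangle$ is a hull of $\Def'_X$ whenever $m$ is invertible in $\Lambda$. The ideal is homogeneous for $\deg t_i=-u_i$, and the torus action extends to the versal family.
\end{thm}
\begin{proof}
In this proof $\mfg$ and $\mfg_c$ denote the forms over $Z=\ZZ[1/m]$ spanned by the admissible pairs. Linearizing Definition \ref{def:functor} gives a complex of free $M$-graded $Z$-modules
\[
\mfg\oplus\bigoplus_c\mfg_c\longrightarrow C^0=\bigoplus_c\mfg\overset{d}{\longrightarrow}C^1=\bigoplus_{\rho\in e}\mfg/\mfg_\rho,
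\]
of finite rank in each degree. Over any residue field of $Z$, its middle cohomology is $H^1(X,\T_X)$ by Theorem \ref{thm:iso}. By Proposition \ref{prop:cohom}, the dimension in each degree is independent of the field.

Ranks can only drop under specialization, so both maps have constant rank in each degree. Since $Z$ is a principal ideal domain, there are graded decompositions into free modules
\[
C^0=B\oplus H\oplus K,\qquad C^1=dK\oplus W,
\]
where $B$ is the image of the first map and $B\oplus H=\ker d$. The module $H$ has a basis $\theta_1,\ldots,\theta_h$ of degrees $u_1,\ldots,u_h$.

Fix a basis $m_i$ of $M$. Writing $g(\chi^{m_i})=\chi^{m_i}(1+f_i)$ identifies $G(A)$ with $\mfg\otimes\mfm_A$. Composition and inversion are given by formulas with integer coefficients. So for any $Z$-algebra with a nilpotent ideal $\mfn$, we have a natural map $\mfo\colon C^0\otimes\mfn\to C^1\otimes\mfn$, and
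\[
\mfo(x+y)\equiv\mfo(x)+dy\mod\mfn^{r+1}\qquad\text{for }y\in C^0\otimes\mfn^r.
\]
By successive approximation, each $\theta\in H\otimes\mfn$ determines a unique $\beta(\theta)\in K\otimes\mfn$ with $\mfo(\theta+\beta(\theta))\in W\otimes\mfn$. Apply this to $\theta=\sum t_i\theta_i$ modulo all powers of $\langle t_1,\ldots,t_h\rangle$. Let $\mfj$ be generated by the coordinates of the limit of $\mfo(\theta+\beta(\theta))$ in a homogeneous basis of $W$.

These coordinates have no constant or linear terms. The whole construction is homogeneous, which gives the claims on the torus action. By naturality, $\Lambda[[t_1,\ldots,t_h]]/\langle\mfj\rangle$ prorepresents the functor of solutions of $\mfo=0$ in $(H\oplus K)\otimes\mfm_A$.

The map from this functor to $\Def_\Gamma$ is bijective on tangent spaces. To see that it is smooth, let $A'\to A$ be a small extension with kernel $I$. Let $x$ be such a solution over $A$, and let $x'$ represent a lift of its class. By Lemma \ref{lem:lift} we may choose $x'$ to lift $x$ itself. Its $B$-component then lies in $B\otimes I$, and is removed by an equivalence that is trivial modulo $I$.
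\end{proof}

\subsection{Unobstructedness}
\begin{thm}\label{thm:chordal}
Suppose that every clique of $\Gamma$ is tame, for example that $\KK$ has characteristic zero. If $\Gamma$ is chordal, then $\Def'_X$ is smooth.
\end{thm}
\begin{proof}
The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex form a clique \cite{Dir}. Given a family $(\gamma_\rho)$ over $A$, we lift it along a surjection $A'\to A$ in this order.

Let $J$ be the set of earlier neighbours of $\rho$. By Lemma \ref{lem:helly}, there is an element $g$ common to $\gamma_\rho$ and the $\gamma_\tau$, $\tau\in J$. Likewise there is an element $g'$ common to the lifts $\gamma'_\tau$, $\tau\in J$. The image of $g'$ lies in $gG_J(A)$, so by Lemma \ref{lem:lift} we may assume that $g'$ lifts $g$. Put $\gamma'_\rho=g'G_\rho(A')$.
\end{proof}

\begin{cor}\label{cor:rank3}
In characteristic zero, an obstructed smooth complete toric variety of Picard rank three is an iterated projective bundle in which at least two stages have fiber $\PP^1$. In particular, \cite[Theorem 1.2.4]{IR} lists all obstructed smooth complete toric threefolds of Picard rank three.
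\end{cor}
\begin{proof}
The non-edges of $\Gamma$ are the primitive collections of size two. By \cite{KS,Bat} there are two cases. In the first, there are three disjoint primitive collections and $X$ is an iterated projective bundle, with one stage for each. If $\Gamma$ is not chordal, at least two of the collections have size two.

In the second, the rays are partitioned into non-empty sets $J_i$, $i\in\ZZ/5$, and the primitive collections are the $J_i\cup J_{i+1}$. Any two disjoint non-edges are then joined by a third, so $\Gamma$ has no induced four-cycle. A longer induced cycle requires five non-edges, so all the $J_i$ are singletons. Then $X$ is a surface, and $H^2(X,\T_X)=0$ by Proposition \ref{prop:cohom}.
\end{proof}

\section{A non-algebraic example}\label{sec:ex}
In this section $\Lambda=\KK$ and $N=\ZZ^3$. Deformations over complete local rings are formal. Put $s=(0,0,1)$ and $s'=-s$. The \emph{weight} of $u\in M$ is $s(u)$.

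A deformation is \emph{equivariant} if the action of the one-parameter subgroup $s$ extends to it, trivially on the base. Equivariant deformations of a smooth toric variety are governed by the weight zero parts of the groups $H^i(\T)$.

\subsection{Cohomology and links}
In a complete simplicial fan in $\RR^3$, the link of a ray $\rho$ is a cycle. For $u$ with $\rho(u)=-1$, call a vertex $\tau$ of the link \emph{negative} if $\tau(u)<0$. Let $H^i(\rho,u)$ be the reduced cohomology $\widetilde H^{i-1}$ of the subgraph induced on the negative vertices. For a smooth fan, \cite[Theorem 9.1.3]{CLS} applied to the surface $D_\rho$ gives
\[
H^i(\cN_\rho)=\bigoplus_{\rho(u)=-1}H^i(\rho,u).
\]

A path in the link is \emph{monotone} if it passes at most once between negative and non-negative vertices. Replacing a monotone path by another with the same ends does not change $H^i(\rho,u)$.

Call the star subdivision of a maximal cone $\langle\rho_1,\rho_2,\rho_3\rangle$ at a primitive vector $\tau=\sum\alpha_i\rho_i$ \emph{harmless} if $0<\alpha_i<1$ and $\sum\alpha_i>1$. The harmless subdivisions used below are steps of the economic resolutions of \cite[\S5.7]{Rei}.

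\begin{lemma}\label{lem:harmless}
A harmless subdivision leaves the groups $H^i(\rho,u)$ of the old rays unchanged, and $H^1(\tau,u)=H^2(\tau,u)=0$ for all $u$.
\end{lemma}
\begin{proof}
Let $\rho_1(u)=-1$. If $\rho_2$ and $\rho_3$ are negative, so is $\tau$. If both are non-negative, then $\tau(u)\geq-\alpha_1>-1$. So the path $\rho_2,\tau,\rho_3$ is monotone. The link of $\tau$ is a triangle, and if all its vertices were negative we would have $\tau(u)<-1$.
\end{proof}

\subsection{A transcendental plane curve}
Define $a_i$ for $i\in\ZZ/3$ and $b_j$ for $j\in\ZZ/9$ as the columns of
\[
\begin{array}{rrr|rrrrrrrrr}
a_0&a_1&a_2&b_0&b_1&b_2&b_3&b_4&b_5&b_6&b_7&b_8\\\hline
1&0&-1&2&1&0&-1&-1&-1&-1&0&1\\
0&1&-1&1&1&1&1&0&-1&-2&-1&0\\
1&1&1&-1&-1&-1&-1&-1&-1&-1&-1&-1
\end{array}
\]
Consider the cones $\langle s,a_{i-1},a_i\rangle$ and $\langle s',b_j,b_{j+1}\rangle$, together with the twelve \emph{middle cones}
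\[
\langle a_{i-1},a_i,b_{3i}\rangle,\qquad\langle a_i,b_j,b_{j+1}\rangle\quad(3i\leq j<3i+3).
\]
They form an abstract triangulated sphere. It has a linear symmetry $a_i\mapsto a_{i+1}$, $b_j\mapsto b_{j+3}$ fixing $s$. The relations across its walls are
\begin{gather}
s+b_{3i}=a_i-a_{i-1},\qquad s'+a_i=b_j-b_{j+1}\quad(3i\leq j<3i+3),\label{eq:w1}\\
a_{i-1}+b_{3i+1}=0,\qquad b_{3i-1}+a_i=2a_{i-1}+2b_{3i},\label{eq:w2}\\
b_{j-1}+b_{j+1}=2b_j\quad(3\nmid j),\label{eq:w3}\\
a_{i-1}+a_{i+1}=3s-a_i,\qquad b_{3i-1}+b_{3i+1}=b_{3i}+s'.\label{eq:w4}
\end{gather}

Hence adjacent cones lie on opposite sides of their common wall, and all cones are unimodular because $\langle s,a_0,a_1\rangle$ is. By \eqref{eq:w1}, no middle cone contains $s$. So a general point near $s$ is covered exactly once, and the cones form a smooth complete fan. Let $Y$ be its toric threefold.

\begin{lemma}\label{lem:Y}
On $Y$, for $\rho=a_i$ or $\rho=b_j$, we have $H^0(\cN_\rho)=H^2(\cN_\rho)=0$, and $H^1(\cN_\rho)$ is one-dimensional of weight zero.
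\end{lemma}
\begin{proof}
We have $D_s+\sum D_{a_i}\sim D_{s'}+\sum D_{b_j}$. So $\cN_\rho\cong\CO_{D_\rho}(E-C)$, where $E$ is the chain of curves $D_{a_i}\cap D_{b_j}$ lying on $D_\rho$, and $C$ is the chain formed by the other three invariant curves. The sheaf $\CO_{D_\rho}(-C)$ has no cohomology, so $H^i(\cN_\rho)=H^i(\cN_\rho|_E)$. By \eqref{eq:w2} and \eqref{eq:w3}, $\cN_\rho$ has degree $-2$ on one component of $E$ and degree zero on the others. This gives the dimensions.

The negative part of the link is disconnected for $\rho=a_0$ with $u=(-1,-1,0)$, and for $\rho=b_1,b_2,b_3$ with $u=(0,-1,0)$. Together with the symmetry, this gives the weights.
\end{proof}

In an equivariant deformation $\cY$ of $Y$ over $\KK[[\epsilon]]$, the plane $D_s$ deforms to a component $\cS$ of the fixed locus. We identify $\cS$ with $\PP^2$ over $\KK[[\epsilon]]$.

Let $U\subseteq Y$ be the union of the charts of $\langle s,a_0,a_1\rangle$ and $\langle b_3,a_0,a_1\rangle$. A vector field of weight zero on their intersection extends to the first chart. So $H^1(U,\T_Y)$ has no part of weight zero, and we may fix an equivariant trivialization of $\cY$ over $U$.

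It gives coordinates $x=\chi^{(1,0,0)}$ and $y=\chi^{(0,1,0)}$ on $\cS|_U$. The curve $y=0$, parametrized by $x$, is a point
\[
\zeta(x)\in\PP^2(\KK[[\epsilon,x]]).
\]

\begin{prop}\label{prop:spiral}
There is an equivariant deformation $\cY$ such that no non-zero homogeneous polynomial with coefficients in $\KK[[\epsilon]]$ vanishes at $\zeta(x)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:cohom} and Lemma \ref{lem:Y}, $H^2(Y,\T_Y)$ has only weights $\pm1$. So there is an equivariant $\cY$ whose first order class has a non-zero component $\xi_i\in H^1(\cN_{a_i})$ for each $i$.

The divisor $D=\sum D_{a_i}$ is a cycle of three surfaces with disjoint double curves. Let $\widetilde\cY$ be the infinite cyclic cover of the formal completion of $\cY$ along $D$. The covering map is a Zariski local isomorphism. The preimage of $D$ is a chain of surfaces $Q_i\cong D_{a_i}$, $i\in\ZZ$. Put
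\[
C_i=Q_i\cap Q_{i+1},\qquad W=\sum_{i\geq1}Q_i.
\]

\emph{Step 1: $W$ deforms.} By \eqref{eq:w1}, $\CO(W)$ has degree zero on $C_i$ for $i\geq1$. A homogeneous section of $\CO_{Q_1}(W)$ has a degree $u$ with $a_1(u)=-1$ and $s(u),a_0(u),b_3(u)\geq0$. There is no such degree, as $a_1=s+a_0+b_3$. The same argument shows that $H^0(U,\cN_{a_1})=0$. Lemma \ref{lem:Y} and the sequence
\[
0\to\cN_{a_1}\to\CO_{Q_1}(W)\to\CO_{C_1}\to0
\]
now show that $\CO_{Q_1}(W)$ has no cohomology.

By symmetry, the same holds for $\CO_{Q_i}(W)(-C_{i-1})$ when $i\geq2$. So $\CO_{Q_i}(W)$ has no higher cohomology, and its sections restrict isomorphically to $C_{i-1}$. For $i\equiv1\bmod3$, these sections are the multiples of $\chi^{(-1,-1,0)}$, which vanishes on $C_i$. By symmetry they vanish on $C_i$ for every $i\geq2$. The Mayer--Vietoris sequence
\[
0\to\CO_W(W)\to\prod_{i\geq1}\CO_{Q_i}(W)\to\prod_{i\geq1}\CO_{C_i}(W)\to0
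\]
therefore gives $H^1(\CO_W(W))=0$.

Hence $W$ lifts to a relative Cartier divisor $\cW\subseteq\widetilde\cY$. Since $H^0(U,\cN_{a_1})=0$, near $C_0$ this lift agrees with the constant lift of $D_{a_1}$ given by the trivialization over $U$.

\emph{Step 2: the double curves are smoothed.} In local trivializations modulo $\epsilon^2$, the divisor $\cW$ has equations $f_\alpha+\epsilon g_\alpha$. The $g_\alpha/f_\alpha$ form a zero-cochain of $\CO_W(W)$. On $Q_i$, its coboundary is, up to sign, a cocycle representing $\xi_i$ in the subsheaf $\cN_{a_i}\subseteq\CO_{Q_i}(W)$ of sections vanishing on the double curves of $W$. In particular the cochain restricts to a global section of the trivial bundle $\CO_{C_i}(W)$, for each $i\geq1$.

Suppose that this section is zero. If $i\geq2$, subtract from the cochain on $Q_i$ the global section of $\CO_{Q_i}(W)$ that agrees with it on $C_{i-1}$. If $i=1$, do nothing. By Step 1, the result is a zero-cochain of $\cN_{a_i}$. Then $\xi_i=0$, which is a contradiction. So the $g_\alpha$ are units along all the double curves.

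\emph{Step 3: transcendence.} Let $\widetilde\cS\subseteq\widetilde\cY$ be the preimage of $\cS$, and put $\cZ_0=\cW\cap\widetilde\cS$. Its special fiber is a half-infinite chain of lines. By Step 2 it is a connected regular formal scheme. The ring of each connected affine open subset is therefore a domain, and embeds in each of its completed local rings. So a coherent ideal on $\cZ_0$ that vanishes in one completed local ring vanishes everywhere.

For $l\geq0$, let $\cZ_l$ be the translate of $\cZ_0$ by a deck transformation whose chain begins on $Q_{1-3l}$. All the $\cZ_l$ pass through the point $C_0\cap\widetilde\cS$. They define height one primes of the completed local ring $\KK[[\epsilon,x,y]]$ of $\widetilde\cS$ at that point. These primes are distinct: otherwise some $\cZ_l$ would be contained in a $\cZ_{l'}$ with $l'<l$, which has smaller support.

By Step 1, the prime of $\cZ_0$ is $\langle y\rangle$. So a homogeneous polynomial vanishing at $\zeta(x)$ vanishes on all of $\cZ_0$, and hence on each translate $\cZ_l$. It then lies in infinitely many height one primes of $\KK[[\epsilon,x,y]]$, so it is zero.
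\end{proof}

\begin{cor}\label{cor:generic}
For independent variables $x_1,\ldots,x_k$, the $2k$ affine coordinates of $\zeta(x_1),\ldots,\zeta(x_k)$ are algebraically independent over $\KK$.
\end{cor}
\begin{proof}
The monomials in the two coordinates of $\zeta(x_i)$ are linearly independent over $\KK[[\epsilon]]$. Comparing coefficients, they remain so over $\KK[[\epsilon,x_1,\ldots,x_{i-1}]]$. Now induct on $i$.
\end{proof}

\subsection{The fan}\label{sec:fan}
Fix $k=800$. We modify the fan of $Y$ in five steps.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Multiply the third coordinates of all $a_i$ and $b_j$ by three, keeping their names. This gives the fan of the quotient $Y/\mu_3$, where $\mu_3$ acts through $s$. Now
\[
a_0=(1,0,3),\qquad a_1=(0,1,3),\qquad b_3=(-1,1,-3).
\]

\item By \eqref{eq:w1}, each middle cone now has index three and generators satisfying $\rho_1=\rho_2+\rho_3\pm3s$. Subdivide it at $\tau=\frac13(2\rho_1+\rho_2+\rho_3)$ and then at $\frac12(\tau+\rho_2+\rho_3)$. These subdivisions are harmless, and the resulting fan is smooth. Put $c_i=(0,1,i)$. Then $a_1=c_3$, and the new rays in $\langle a_0,a_1,b_3\rangle$ are $c_2$ and $c_1$.

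\item Subdivide $\langle c_1,a_0,b_3\rangle$ at $r=c_1+a_0+b_3=(0,2,1)$.

\item The rays $s,c_3,c_2,c_1,r$ form a smooth planar fan $\Xi$ subdividing $\langle s,r\rangle$. Put $v_0=a_0$. The cone $\langle v_0,s,r\rangle$ is at present subdivided by the join of $v_0$ with $\Xi$. For $j=1,\ldots,2k$ in turn, put
\[
v_j=v_{j-1}+c_3\quad(j\text{ odd}),\qquad v_j=v_{j-1}+c_1\quad(j\text{ even}).
\]
Replace the join of $v_{j-1}$ with $\Xi$ by the cones $\langle s,v_{j-1},v_j\rangle$ and $\langle r,v_{j-1},v_j\rangle$, together with the join of $v_j$ with $\Xi$. This is another subdivision of $\langle v_{j-1},s,r\rangle$ with the same boundary.

\item The only singular cones are now $\langle r,v,v'\rangle$, where $v=v_{j-1}$, $v'=v_j$ and $j$ is odd. They have index five. Subdivide each of them successively at
\begin{gather*}
\tau=\tfrac15(2v+3v'+r),\qquad\tau'=\tfrac13(2v+\tau+r),\\
\tfrac12(\tau+\tau'+r),\qquad\tfrac12(\tau+v'+r).
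\end{gather*}
These subdivisions are harmless, and the resulting fan is smooth.
\end{enumerate}

From now on $X$ denotes the resulting smooth complete toric threefold, and $S=D_s\subseteq X$. The link of $s$ is $a_2,v_0,\ldots,v_{2k},a_1$, and $v_j\equiv a_0+ja_1$ modulo $s$. So $S$ is the blowup of $\PP^2$ in $2k$ infinitely near points. Let $H$ be the pullback of the class of a line, and $E_j$ the total transform of the $j$th exceptional curve.

\begin{lemma}\label{lem:L}
The line bundle $L=\omega_S\otimes\cN_s^{-1}$ has class $6H+\sum_{i=1}^k(E_{2i-1}-E_{2i})$. Moreover $H^2(L)=0$ and $h^1(\cN_s)=h^1(L)\leq k$.
\end{lemma}
\begin{proof}
Using the character $(0,0,1)$, we represent $L$ by the invariant divisor whose coefficient at a vertex of the link is its third coordinate minus one. This coefficient is $2$ at $a_0,a_1,a_2$. The pullback of twice the coordinate triangle has coefficient $2+2j$ at $v_j$. The difference is $1$ for odd $j$ and $0$ for even $j$, which gives the class.

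Since $\cN_s\cdot H=-9$, we have $H^2(L)=H^0(\cN_s)^*=0$. Pushing forward to $\PP^2$ gives $h^0(L)\leq28$, while $\chi(L)=28-k$ by Riemann--Roch.
\end{proof}

\begin{lemma}\label{lem:X}
The following hold on $X$.
\begin{enumerate}[label=(\roman*)]
\item For $\rho\in\{s',c_1,c_2\}$ we have $H^0(\cN_\rho)=H^1(\cN_\rho)=0$.
\item For $\rho\notin\{s,s',c_1,c_2\}$ we have $H^2(\cN_\rho)=0$. The sum of the $H^1(\cN_\rho)$ over these rays has dimension at most $2k+14$, and only weights $0$ and $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:harmless} we may ignore step (5).

(i) The surface $D_{s'}$ has nef anticanonical class by \eqref{eq:w3} and \eqref{eq:w4}, and $\cN_{s'}=\omega^{\otimes3}$. Serre duality and Demazure vanishing give the claim for $s'$.

The link of $c_2$ is $c_3,v_{2k},c_1,b_3$, with $c_1+c_3=2c_2$. The link of $c_1$ is $c_2,v_{2k},r,b_3$, with $c_2+r=3c_1$. In each case the first or the third vertex is negative. The negative part can be disconnected only if both are negative, while $v_{2k}$ and $b_3$ are not. But if both are negative, then $u=(*,-1,0)$ or $u=(*,0,-1)$. The vector $v_{2k}+b_3=(0,2k+1,4k)$ is negative on these degrees.

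(ii) Step (1) only restricts the degrees to a sublattice, and step (2) is harmless. So by Lemma \ref{lem:Y}, after these steps the rays in question contribute twelve dimensions of weight zero to $H^1$, and nothing to $H^2$. We go through the links affected by steps (3) and (4).

\emph{The rays $a_0$ and $b_3$ in step (3).} An edge $\tau,\tau'$ is replaced by the path $\tau,r,\tau'$, where $r(u)=\tau(u)+\tau'(u)-1$. This is monotone unless $\tau(u)=\tau'(u)=0$, when an isolated negative vertex is added. As $s=c_1-a_0-b_3$, that degree has weight one. So $H^1$ grows by at most two in total, and $H^2$ is unchanged.

\emph{The ray $a_1=c_3$.} The path $s,v_0,c_2$ is replaced by $s,v_{2k},c_2$. Since $s+c_2=c_3$, exactly one end is negative, and both paths are monotone.

\emph{The ray $v_0$ in step (4).} The monotone path $s,c_3,c_2,c_1,r$ is replaced by $s,v_1,r$. Here $v_1(u)=c_3(u)-1$, and $c_3$ is interior to $\langle s,r\rangle$. So the new path is monotone unless $u=(-1,0,0)$, when an isolated negative vertex is added. This contributes at most one dimension to $H^1$, of weight zero.

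\emph{The rays $v_j$, $j\geq1$.} The link is the union of the path $s,v_{j-1},r$ with the path $s,v_{j+1},r$, or with $s,c_3,c_2,c_1,r$ if $j=2k$. If $s$ and $r$ are both negative, then $v_{j-1}$ is not. The second path is monotone unless $j<2k$ and $u=(-1,0,0)$, when the negative part is two points. In every other case the negative part is contractible or empty. These rays contribute $2k-1$ dimensions to $H^1$, of weight zero.

\emph{The ray $r$.} The link is $b_3,v_0,\ldots,v_{2k},c_1$, and $r(u)=-1$ gives $c_3(u)=5c_1(u)+2$. So $v_j(u)$ is non-decreasing in $j$ if $c_1(u)\geq0$, and decreasing otherwise. In both cases the negative part is connected or empty. It is not the whole link, since $r=c_1+v_0+b_3$. So $r$ contributes nothing.
\end{proof}

\subsection{A family of deformations}
Fix $\cY$ as in Proposition \ref{prop:spiral}, and put $A=\KK[[\epsilon,x_1,\ldots,x_{2k}]]$.

\begin{prop}\label{prop:family}
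There is an equivariant deformation of $X$ over $A$ in which $S$ deforms to the blowup of $\PP^2_A$ along $2k$ successive sections. The $j$th section lies over $\zeta(x_j)$. For $j>1$, it meets the preceding exceptional divisor in the locus with equation $x_j-x_{j-1}$.
\end{prop}
\begin{proof}
We use the following operation. Suppose that a deformation is equivariantly trivialized over an open set $V$. Suppose also that a modification of $V$ is an isomorphism outside a subset of $V$ that is closed in the whole variety. Then we can glue the trivial deformation of the modification to the given deformation on the complement of that subset.

Taking $\mu_3$-invariants is exact in every characteristic. So $\cY/\mu_3$ is an equivariant deformation of $Y/\mu_3$, equivariantly trivial on each affine chart and on $U/\mu_3$. We base change it to $A$. Steps (2) and (3) only modify fixed points. We perform them by the above operation, using the chosen trivialization over $U$ for the cone $\langle a_0,a_1,b_3\rangle$. The surface $\cS$ is unchanged.

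Let $V_j$ be the toric variety of the join of $v_j$ with $\Xi$. Then $V_j=\Aff^1\times X_\Xi$. The coordinate on $\Aff^1$ is $\chi^{(1,0,0)}$, and $s$ acts on the second factor only. Our deformation is now equivariantly trivialized over $V_0$.

Put $x_0=0$. Suppose inductively that we have a trivialization over $V_{j-1}$ in which the coordinate on $\Aff^1$ is $x-x_{j-1}$. Compose it with a translation, so that the coordinate becomes $x-x_j$. Then perform the $j$th replacement of step (4), and the corresponding part of step (5), using the new trivialization. The result is trivialized over $V_j$, so the induction continues.

On the fixed surface, this replacement blows up the point $x=x_j$ of the strict transform of the curve $y=0$. In the next chart the exceptional divisor has equation $x-x_j$. This gives the remaining claims.
\end{proof}

\subsection{Obstruction computations}
Let $R$ be the graded hull of $\Def_X$ from Theorem \ref{thm:hull}. By Lemmas \ref{lem:L} and \ref{lem:X}, its embedding dimension satisfies
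\begin{equation}\label{eq:edim}
\edim R\leq3k+14.
\end{equation}
Write $t$, $w$ and $\eta$ for the groups of variables dual to the parts of $H^1(\T_X)$ of weight $0$, $-1$ and $1$. Put $I=\langle w,\eta\rangle\subseteq R$ and $R_0=R/I$.

The versal family is equivariant over $R_0$. Let $\cS$ now denote the component of its fixed locus that deforms $S$. A $(-1)$-curve lifts uniquely to any deformation and can be contracted there. So $\cS$ is an iterated blowup of $\PP^2$ over $R_0$ along sections, and we regard it as a projective $R_0$-scheme. Let $\cN$ be its normal bundle, and put
\[
\mathcal L=\omega_{\cS/R_0}\otimes\cN^{-1},\qquad\mathcal Q=H^1(\cS,\mathcal L).
\]
Since $H^1(\CO_S)=0$, the class of $\mathcal L$ is given by the formula of Lemma \ref{lem:L}.

\begin{lemma}\label{lem:linear}
The ring $R_0$ is the power series ring $\KK[[t]]$. The ring $R/I^3$ is isomorphic to the quotient of $\Sym_{R_0}(\mathcal Q)[\eta]$ by its part of degree at least three.
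\end{lemma}
\begin{proof}
Put $\Delta=D_{s'}+D_{c_1}+D_{c_2}$ and $\Theta=\T_X(-\log\Delta)$. By Lemma \ref{lem:X}(i), the components of $\Delta$ lift uniquely to every deformation. So $\Def_X$ is governed by $\Theta$. Its obstruction space $H^2(\Theta)=H^2(\cN_s)$ has weight $-1$.

The dual of the space of minimal relations of $R$ embeds equivariantly into $H^2(\Theta)$. Hence the relations can be chosen so that each of their monomials has exactly one more factor from $w$ than from $\eta$. Thus $R_0=\KK[[t]]$, and each relation is linear in $w$ modulo $\langle w,\eta\rangle^3$. It remains to identify the summand $P$ of $I/I^2$ generated by $w$ with $\mathcal Q$.

Let $F$ be an $R_0$-module of finite length, and write $\Theta$ also for the relative logarithmic tangent sheaf over $R_0$. The Kodaira--Spencer map from $\operatorname{Der}_\KK(R,F)$ to $H^1(\Theta\otimes F)$ is graded. It is surjective by versality, and bijective for $F=\KK$. In weight $-1$ it is a map
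\[
\Hom_{R_0}(P,F)\to H^1(\Theta\otimes F)_{-1}.
\]

On the central fiber, the kernel of $\Theta\to\cN$ is $\T_X(-\log(\Delta+S))$. By Lemma \ref{lem:X}(ii), it has no $H^1$ or $H^2$ of weight $-1$. By induction on the length, the same holds after tensoring the relative kernel with $F$. Hence $H^1(\Theta\otimes F)_{-1}=H^1(\cN\otimes F)$.

As $H^2(L)=0$, the complex $R\Gamma(\mathcal L)$ is represented by finite free modules in degrees zero and one. So Serre duality identifies $H^1(\cN\otimes F)$ with $\Hom_{R_0}(\mathcal Q,F)$.

We obtain a map $\mathcal Q\to P$. It is surjective by the case $F=\KK$ and Nakayama's lemma. It is injective because every map from $\mathcal Q$ to a module of finite length factors through it.
\end{proof}

The ring $R_0$ is smooth, with tangent space the weight zero part of $H^1(\T_X)$. So it is versal for equivariant deformations, and the family of Proposition \ref{prop:family} is induced by a map $R_0\to A$. Put
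\[
\mathfrak a=\langle x_{2i}-x_{2i-1}:1\leq i\leq k\rangle\subseteq A.
\]
Let $\mfp_0\subseteq R_0$ and $\mfp\subseteq R$ be the preimages of $\mathfrak a$, and let $\kappa$ be their common residue field. It is a subfield of an algebraic closure $\Omega$ of the fraction field of $A/\mathfrak a$.

Let $p_i\in\PP^2(\kappa)$ be the image of the $2i$th section defining $\cS$. Over $\Omega$, the tuple $(p_i)$ is projectively equivalent to $(\zeta(x_{2i}))$. By Corollary \ref{cor:generic}, the $p_i$ are distinct and lie on no sextic.

\begin{lemma}\label{lem:quadrics}
There are $2k$ linearly independent elements $f_i,z_i$ of degree one in $\gr R_\mfp$ such that the quadratic relations of $\gr R_\mfp$ are exactly
\[
\sum_{i=1}^k\phi(p_i)\,f_iz_i,\qquad\phi\in H^0(\PP^2_\kappa,\CO(6)).
\]
\end{lemma}
\begin{proof}
Put $B=(R_0)_{\mfp_0}$, a regular local ring. Let $f_i\in R_0$ be the pullback, along the $2i$th section, of an equation of the preceding exceptional divisor. Its image in $A$ is a unit multiple of $x_{2i}-x_{2i-1}$. The local homomorphism $B\to A_{\mathfrak a}$ therefore shows that the $f_i$ are part of a regular system of parameters of $B$.

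Over $B$, sections belonging to different pairs $\{2i-1,2i\}$ have disjoint images in $\PP^2_B$, since the $p_i$ are distinct. So we may blow up all the odd sections first. On that blowup, $6H+\sum E_{2i-1}$ has no higher cohomology and has sections $H^0(\PP^2_B,\CO(6))$.

Consequently $\mathcal Q\otimes B$ is the cokernel of evaluation at the even sections. In suitable trivializations this is the map
\[
H^0(\PP^2_B,\CO(6))\to B^k,\qquad\phi\mapsto\big(f_i\,\phi(\tilde p_i)\big)_i,
\]
where $\tilde p_i\in\PP^2(B)$ lifts $p_i$. By Lemma \ref{lem:linear}, $R_\mfp$ agrees modulo the cube of its maximal ideal with the local ring at the origin of
\[
B[z_1,\ldots,z_k,\eta]\Big/\Big\langle\sum_i\phi(\tilde p_i)f_iz_i\Big\rangle_\phi.
\]
Taking initial forms proves the lemma.
\end{proof}

\begin{thm}\label{thm:nonalg}
For each $n\geq3$, the hull of $\Def_{X\times\PP^{n-3}}$ is not algebraic.
\end{thm}
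\begin{proof}
By the K\"unneth formula, $\Def_X\to\Def_{X\times\PP^{n-3}}$ is bijective on tangent and obstruction spaces. So both functors have hull $R$.

Suppose that $R$ is algebraic. The images of the polar bilinear forms of the quadrics in Lemma \ref{lem:quadrics} span the space generated by the $f_i$ and $z_i$, which has dimension $2k$. By Lemma \ref{lem:cone} and \eqref{eq:edim}, the graded ring $\gr R_\mfp$ is defined over a subfield $\kappa_0\subseteq\kappa$ with
\[
\trdeg_\KK\kappa_0\leq k+14.
\]

The space of quadratic relations and the span of the images of their polar forms are then defined over $\kappa_0$. So is the discriminant of the polar form on that span, viewed as a polynomial on the $28$-dimensional space of relations. Up to a scalar, this discriminant is
\[
\prod_{i=1}^k\phi(p_i)^2.
\]

Its linear factors are the images of the $p_i$ under the sextic Veronese embedding $\PP^2\to\PP^{27}$. In a basis defined over $\kappa_0$, they are points with coordinates algebraic over $\kappa_0$. Hence some element of $\mathrm{PGL}_{28}(\Omega)$ takes the Veronese images of all the $\zeta(x_{2i})$ to points algebraic over $\kappa_0$. This group has dimension $783$. Corollary \ref{cor:generic} now gives
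\[
2k\leq(k+14)+783,
\]
which is false for $k=800$.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{Tangent cones of algebraic rings}\label{ap:cone}
For a local ring, $\gr$ denotes the associated graded ring with respect to the maximal ideal. Its \emph{quadratic relations} form the kernel of $\Sym^2\gr^1\to\gr^2$. The polar form of such a relation is a linear map $(\gr^1)^*\to\gr^1$.

\begin{lemma}\label{lem:cone}
Let $R$ be an algebraic complete local $\KK$-algebra, and let $\mfp$ be a prime with residue field $\kappa$. Suppose that the images of the polar forms of the quadratic relations of $\gr R_\mfp$ span a space of dimension $\nu$. Then the graded $\kappa$-algebra $\gr R_\mfp$ is defined over a field $\KK\subseteq\kappa_0\subseteq\kappa$ with $\trdeg_\KK\kappa_0\leq\edim R-\nu$.
\end{lemma}
\begin{proof}
Write $R=\widehat B$, where $B$ is the local ring of a finite type $\KK$-scheme at a $\KK$-point. Put $\mfq=\mfp\cap B$, and let $\kappa_0$ be its residue field. Since $B$ is excellent, $B_\mfq\to R_\mfp$ is flat with regular closed fiber, say of dimension $c$.

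Lifting regular parameters of the fiber gives a flat local map $B_\mfq[y_1,\ldots,y_c]_{\langle\mfq,y\rangle}\to R_\mfp$ whose closed fiber is $\kappa$. Therefore
\[
\gr R_\mfp\cong(\gr B_\mfq)[y_1,\ldots,y_c]\otimes_{\kappa_0}\kappa.
\]
The relations do not involve the $y_i$, so $\nu+c\leq\edim R_\mfp$. As $R$ is a quotient of a regular local ring of dimension $\edim R$, we also have $\edim R_\mfp\leq\edim R-\dim R/\mfp$.

Finally, $R/\mfq R$ is the completion of an excellent local domain, so it is equidimensional and catenary. Hence
\[
\trdeg_\KK\kappa_0=\dim R/\mfq R=\dim R/\mfp+c\leq\edim R-\nu.\qedhere
\]
\end{proof}

\end{document}
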